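\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rev}{^{\mathrm{rev}}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}
\title{Alexander presentations of Heegaard splittings:\\ invariants which survive stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

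\section{Introduction}

\subsection{The metabelian representation of the mapping class group}

Let $\pi$ be the fundamental group of a closed oriented surface. A representation of the mapping class group yields invariants of Heegaard splittings, since one may apply it to the double coset of a gluing map. Birman, Johnson and Putman \cite{BJP} worked out what the action on $\pi/\pi'$ yields. Apart from invariants of the underlying 3-manifold there is just one, and a single stabilization erases it. They asked for better invariants, and suggested looking in deeper quotients of $\pi$. They also showed that the obvious attempt, which uses presentations of nilpotent groups, gives nothing new.

In this article we follow the derived series in place of the lower central series, and the outcome changes at the very next step. The action on $\pi/\pi''$ distinguishes Heegaard splittings of the same manifold after arbitrarily many stabilizations. With non-commutative coefficients, the same construction shows that certain splittings of genus $g$ need $g-2$ stabilizations to become equivalent. No invariant of its kind can show that more than $g$ are needed.

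\subsection{Heegaard splittings and their stabilizations}

All 3-manifolds will be closed, connected and orientable. A Heegaard splitting of $W$ is an ordered pair $\cH=(N,\bar N)$ of handlebodies with union $W$ and common boundary. Its \emph{reverse} is $\cH\rev=(\bar N,N)$.

\begin{definition}
Two splittings are \emph{equivalent} if a homeomorphism carries the first handlebody of one onto the first handlebody of the other. They are \emph{isotopic} if the homeomorphism can be chosen isotopic to the identity. We write $\cH_s$ for the result of stabilizing $\cH$ exactly $s$ times. $\|$
\end{definition}

We allow equivalences to reverse orientation, which only strengthens our lower bounds. As in \cite{BJP}, a pair of the form $\cH,\cH\rev$ is called \emph{ordinary}. An ordinary pair of genus $g$ always becomes isotopic after $g$ stabilizations \cite{HTT}.

\subsection{Alexander presentations}

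Choose a base point on the Heegaard surface and a surjection $\phi:\pi_1(W)\to\Gamma$. Put $R=\Z\Gamma$, and let $\tilde W$ be the cover belonging to $\ker\phi$. The \emph{Alexander module} $A$ is the first homology of $\tilde W$ relative to the fiber over the base point. The same construction for $N$ gives a free left $R$-module, of rank equal to the genus $g$.

\begin{definition}
The \emph{Alexander presentation} of $\cH$ is the surjection $u:R^g\to A$ induced by $N\subset W$. Two presentations $u,u'$ are \emph{isomorphic} if, for some automorphism $\alpha$ of $\Gamma$, an $\alpha$-semilinear bijection of $R^g$ carries $\ker u$ onto $\ker u'$. $\|$
\end{definition}

For trivial $\Gamma$ this is the presentation of $H_1(W;\Z)$ which underlies \cite{BJP}.

\subsection{Survey of the literature}

The algebraic invariants of Heegaard splittings have been determinants. The first is due to Birman \cite{Bi}, and it was sharpened in \cite{BJP}. Lustig and Moriah \cite{LM1,LM2} take determinants over quotients of a group ring in which the Fox derivatives of all relators vanish. A stabilization adds a relator with Fox derivative $1$, so their invariant is also lost at the first stabilization. We know of no earlier invariant, read from Fox calculus or from a representation of the mapping class group, which distinguishes two stabilized splittings of one manifold.

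That many stabilizations can be necessary was discovered geometrically. Hass, Thompson and Thurston \cite{HTT} used harmonic maps to find ordinary pairs which need $g$ of them. Johnson \cite{J1} proved that a splitting of Hempel distance $d$ is not isotopic to its reverse below genus $\min\{2g,d/2\}$. Non-ordinary pairs which need about $g/2$ stabilizations were found by Bachman \cite{Ba}, Johnson \cite{J2} and Takao \cite{T}. We do not improve these numbers. Our contribution is that the phenomenon is visible in linear algebra, and under hypotheses which involve no large distance or complicated gluing.

The closest algebraic work concerns abstract groups. Evans \cite{E1,E2} found generating systems of metabelian groups which remain Nielsen inequivalent after many stabilizations. Kapovich and Weidmann \cite{KW} found such systems in small cancellation groups. We also borrow two ideas. Obstructing the shortening of unimodular rows by a topological degree goes back to Vaserstein \cite{V}. Producing elementary unitary matrices from mapping classes is familiar from the theory of Prym representations \cite{L}.

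\subsection{Four problems about Alexander presentations}

\noindent{\bf Problem 1:} Is the number of stabilizations bounded at the level of $\pi/\pi''$, as it is at the level of $\pi/\pi'$?

It is not. Theorem~\ref{T:abelian}(i) gives a minimal splitting of genus $3m+2$ which is distinguished from its reverse, at this level, after $m-2$ stabilizations.

\medskip
\noindent{\bf Problem 2:} Can the same invariant distinguish stabilized pairs which are not ordinary?

It can, again after arbitrarily many stabilizations. See Theorem~\ref{T:abelian}(ii).

\medskip
\noindent{\bf Problem 3:} How many stabilizations can be needed to make the Alexander presentations of two genus $g$ splittings isomorphic?

Proposition~\ref{P:upper} shows that $g$ always suffice. Theorem~\ref{T:free} gives, for each $g\geq4$, an example which needs exactly $g-2$. Its Hempel distance is at most $2$, so the bound of \cite{J1} gives no information about it.

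\medskip
\noindent{\bf Problem 4:} Symplectic Heegaard splittings say nothing about homology spheres. Do Alexander presentations?

They do. Theorem~\ref{T:spheres} gives a genus $g$ splitting of a homology sphere whose presentation shows that it is not isotopic to its reverse after $g-7$ stabilizations.

\section{Presentation theory for Alexander modules}

Elements of $R^n$ are row vectors. For a matrix $P$ we write $\Row(P)$ for the left module spanned by its rows. We call $P$ a \emph{relation matrix} for $\cH$ if $\ker u=\Row(P)$ in some basis.

Let $F$ be a free group on $y_1,\dots,y_n$ with a homomorphism $\phi:F\to\Gamma$. The Fox derivative \cite{F} is the map $\partial:F\to R^n$ which sends the $y_i$ to the standard basis and satisfies
\[
\partial(vw)=\partial v+\phi(v)\,\partial w .
\]
It is additive on $\ker\phi$. Moreover $\partial(vwv^{-1})=\phi(v)\,\partial w$ for $w\in\ker\phi$. When $F=\pi_1(N)$, the derivatives of the boundaries of a meridian disc system of $\bar N$ form a relation matrix. Hence a stabilization replaces $P$ by $P\oplus I_1$, and a connected sum of splittings gives a block sum of relation matrices.

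\begin{lemma}\label{L:invariance}
\begin{enumerate}
\item[{\rm(i)}] If $\ker\phi$ is characteristic in $\pi_1(W)$, then equivalent splittings of $W$ have isomorphic presentations.
\item[{\rm(ii)}] For any $\phi$, isotopic splittings have presentations which are isomorphic by an $R$-linear map.
\item[{\rm(iii)}] For $\Gamma=H_1(W;\Z)$, the isomorphism class of the presentation depends only on the image in $\operatorname{Out}(\pi/\pi'')$ of the double coset of the gluing map.
\end{enumerate}
\end{lemma}

\begin{proof}
An equivalence may be assumed to fix the base point. It induces an isomorphism between the fundamental groups of the first handlebodies, covering an automorphism of $\pi_1(W)$. In case (i) that automorphism descends to an automorphism $\alpha$ of $\Gamma$, and lifting to $\tilde W$ gives the required semilinear map. In case (ii) $\alpha$ is inner, and multiplication by an element of $\Gamma$ makes the map linear.

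For (iii), let $K$ be the kernel of $F=\pi_1(N)\to\pi_1(W)$. Then $\Gamma=F/KF'$. Since $\partial$ vanishes on $F''$, we have $\ker u=\partial(KF'')$. The subgroup $KF''$ is unchanged when the gluing map is multiplied by a mapping class acting trivially on $\pi/\pi''$ up to conjugation. Multiplying by elements of the handlebody groups changes the splitting by an equivalence.
\end{proof}

The upper bound is the usual Tietze argument.

\begin{proposition}\label{P:upper}
Let $\cH,\cH'$ be splittings of $W$ of genera $p,q$. For every $\phi$, the presentations of $\cH_q$ and $\cH'_p$ are isomorphic.
\end{proposition}

\begin{proof}
Let $u:R^p\to A$ and $u':R^q\to A$ be the presentations. Choose $w:R^q\to R^p$ with $uw=u'$. The automorphism $(a,b)\mapsto(a+w(b),b)$ of $R^{p+q}$ converts $(u,0)$ into $(u,u')$. In the same way $(0,u')$ can be converted into $(u,u')$.
\end{proof}

\section{Heegaard splittings with prescribed presentations}

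The ring $R$ has the involution $r\mapsto\bar r$ which inverts the elements of $\Gamma$. We write $B^*$ for the conjugate transpose of $B$, and $E_{ij}$ for the matrix units. A matrix is \emph{admissible} if it has the form $B+B^*+D$ with $D$ an integer diagonal matrix. If $\Gamma$ is torsion-free, every Hermitian matrix is admissible.

\begin{theorem}\label{T:realize}
Let $\cH^0$ be a genus $g_0$ splitting of $W_0$, and let $\pi_1(W_0)\to\Gamma$ be a surjection. Let $P_0,P_0'$ be $g_0\times g_0$ relation matrices for $\cH^0$ and its reverse. Let $X,Y$ be admissible $m\times m$ matrices over $R$, with $m\geq2$.

Then there are a 3-manifold $W$, a surjection $\phi:\pi_1(W)\to\Gamma$, and a splitting $\cH$ of $W$ of genus $g_0+m$, such that $\cH$ and $\cH\rev$ have the relation matrices
\[
(I+XY)\oplus P_0\qquad\text{and}\qquad(I+YX)\oplus P_0'
\]
respectively.
\end{theorem}

\begin{proof}
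Stabilize $\cH^0$ exactly $m$ times, and remove a disc from its surface. The result $S$ is the boundary connected sum of the old surface $S_0$ and a surface $S'$ of genus $m$. The group $\pi_1(S')$ has standard generators $a_i,b_i$, where $a_i$ is a meridian of $N$ and $b_i$ is a meridian of $\bar N$. The homomorphism $\phi:\pi_1(S)\to\Gamma$ kills $\pi_1(S')$.

A mapping class $f$ of $S$ with $\phi f=\phi$ determines an $R$-linear automorphism $f_\#$ with $f_\#\partial=\partial f$. Say that $f$ \emph{has matrix} $M\in\GL_{2m}(R)$ if $f_\#$ fixes $\partial(\pi_1S_0)$ and acts by right multiplication by $M$ on the module with basis
\[
\partial a_1,\dots,\partial a_m,\ \partial b_1,\dots,\partial b_m .
\]
The matrices which arise form a group $\mathcal G$. We exhibit two kinds of elements.

First, $\partial$ is additive on $\pi_1(S')$. The mapping classes supported in $S'$ therefore give $\Sp(2m,\Z)\subset\mathcal G$.

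Second, drag the $i$th handle of $S'$ around a loop $\ell$ in the rest of $S$. The boundary of this handle is a commutator of elements of $\ker\phi$. So both $\phi$ and $\partial$ factor through the fundamental group of the space obtained by pinching that boundary to a point. This group is the free product of $\langle a_i,b_i\rangle\cong\Z^2$ and the group on the other generators. With a suitable direction of dragging, our map conjugates the first factor by $\ell$ and fixes the second. It therefore multiplies $\partial a_i$ and $\partial b_i$ by $\phi(\ell)$, and fixes the other basis vectors. Hence $D\oplus D\in\mathcal G$ for every diagonal matrix $D$ with entries in $\Gamma$.

Now consider the additive group of all $X$ for which $\left(\begin{smallmatrix}I&0\\X&I\end{smallmatrix}\right)\in\mathcal G$. It contains the symmetric integer matrices. Conjugation by the elements just found shows that it is closed under $X\mapsto T^*XT$, for $T\in\GL_m(\Z)$ and for $T=D$. So it contains
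\[
\gamma E_{ij}+\gamma^{-1}E_{ji}\qquad(\gamma\in\Gamma,\ i\neq j).
\]
Applying $T=I+E_{ji}$ to this matrix adds $(\gamma+\gamma^{-1})E_{ii}$ to it. Thus our group contains every admissible matrix. The same argument applies to upper triangular matrices, and so some $f$ has matrix
\[
M=\begin{pmatrix}I&0\\X&I\end{pmatrix}\begin{pmatrix}I&Y\\0&I\end{pmatrix}
=\begin{pmatrix}I&Y\\X&I+XY\end{pmatrix}.
\]
Its inverse is
\[
M^{-1}=\begin{pmatrix}I+YX&-Y\\-X&I\end{pmatrix}.
\]

Reglue the handlebodies by $f$ to obtain $W$ and $\cH$. Since $\phi f=\phi$, the map $\phi$ descends to $\pi_1(W)$. The relators for $\cH$ are the images under $f$ of the meridians of $\bar N$, read in $\pi_1(N)$. Passing to $\pi_1(N)$ kills the $\partial a_i$. So the curves $f(b_i)$ contribute the lower right block of $M$, and the old meridians contribute $P_0$. The relators for $\cH\rev$ are the images under $f^{-1}$ of the meridians of $N$, read in $\pi_1(\bar N)$. They contribute the upper left block of $M^{-1}$, together with $P_0'$.
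\end{proof}

\section{An obstruction to extending frames}

For a given $k$, let $\bD$ be the closed unit ball in $\C^k$ and let $\bS$ be its boundary. A \emph{$t$-frame} is an ordered set of $t$ linearly independent row vectors.

\begin{lemma}\label{L:frame}
Let $v:\bS\to\C^k\setminus\{0\}$ have nonzero degree, and let $0\leq j\leq k-2$. There is no continuous family of $(j+1)$-frames $\Phi(\zeta)$ in $\C^k\oplus\C^j$, defined for $\zeta\in\bD$, such that $\Phi(\zeta)$ lies in $\C v(\zeta)\oplus\C^j$ for all $\zeta\in\bS$.
\end{lemma}

\begin{proof}
Let $V$ be the Stiefel manifold of $(j+1)$-frames in $\C^{k+j}$. It is $(2k-2)$-connected, and $\pi_{2k-1}(V)\cong\Z$. Under this isomorphism the map
\[
\Psi=\begin{pmatrix}v&0\\0&I_j\end{pmatrix}:\bS\to V
\]
represents $\pm\deg v$.

Suppose that $\Phi$ exists. Then $\Psi=G\Phi$ on $\bS$, for some continuous $G:\bS\to\GL_{j+1}(\C)$. As $\Phi$ extends over $\bD$, the map $\Psi$ is homotopic to $G\cdot\Phi(0)$. This last map factors through $\GL_{j+1}(\C)$, whose homotopy groups are finite in dimensions above $2j+1$ \cite{Se}. Since $2k-1>2j+1$, we get $\deg v=0$, a contradiction.
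\end{proof}

We need a map $v$ which is a row of an invertible polynomial matrix. Suslin's theorem \cite{Su} provides one. It says that if $(r_1,\dots,r_k)$ is a unimodular row over a commutative ring, with $k\geq2$, then $(r_1,r_2,r_3^2,\dots,r_k^{k-1})$ is the first row of a matrix of determinant $1$.

\begin{lemma}\label{L:suslin}
For $k\geq2$ there is a $k\times k$ matrix $C$ over $\Z[z_1,\dots,z_{2k}]$ whose determinant is $1$ modulo $1-\sum_i z_iz_{k+i}$, and which has the following property. After the substitution $z=(\zeta,\bar\zeta)$, its first row is a map $v:\bS\to\C^k\setminus\{0\}$ of nonzero degree.
\end{lemma}

\begin{proof}
Apply Suslin's theorem to $(z_1,\dots,z_k)$ in the quotient by $1-\sum_i z_iz_{k+i}$, and lift the entries. The degree of $v$ is $(k-1)!$.
\end{proof}

Note that $\det C=1$ on $\bS$. From now on $E$ denotes $E_{11}$, and $\varepsilon$ denotes the row $(1,0,\dots,0)$.

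\begin{example}
For $k=3$, call the variables $a,b,c,p,q,r$. One may use the matrix of Swan and Towber \cite{ST},
\[
C=\begin{pmatrix}a^2&b&c\\-b-2ar&r^2&p-qr\\-c+2aq&-p-qr&q^2\end{pmatrix}.
\]
Its determinant is $(ap+bq+cr)^2$, and its first row has degree $2$. In the next section it produces a splitting of genus $11$ which is distinguished from its reverse after a stabilization. $\|$
\end{example}

\section{Abelian coefficients. Solution to Problems 1 and 2}

In this section $\Gamma=H_1(W;\Z)$.

\begin{theorem}\label{T:abelian}
For each $m\geq3$ there are a 3-manifold $W$ with $H_1(W;\Z)\cong\Z^{2m+2}$ and a splitting $\cH$ of $W$ of genus $3m+2$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] For $s\leq m-2$, the presentations of $\cH_s$ and $(\cH\rev)_s$ are not isomorphic.
\item[{\rm(ii)}] For $s\leq m-3$, the presentation of $(\cH\#\cH)_s$ is isomorphic neither to that of $(\cH\#\cH\rev)_s$ nor to that of its reverse.
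\end{enumerate}
The unstabilized splittings all have minimal genus. In each case the stabilized double cosets have different images in $\operatorname{Out}(\pi/\pi'')$, and in particular the stabilized splittings are inequivalent.
\end{theorem}

\subsection{The invariant}

Assume that $\Gamma$ is free abelian, and let $u:R^n\to A$ be a presentation. Let $T$ be the $R$-torsion submodule of $A$. For $\chi$ in the torus $\operatorname{Hom}(\Gamma,\C^*)$, put $T_\chi=T\otimes_R\C_\chi$.

\begin{definition}
An irreducible hypersurface $Z$ in the torus is \emph{thick} if $\dim T_\chi\geq2$ for generic $\chi\in Z$. An element of $T$ is \emph{silent} if, for each thick $Z$, its image in $T_\chi$ is zero for generic $\chi\in Z$. We define $\nu(u)$ to be the largest rank of a free direct summand of $R^n$ whose image under $u$ consists of silent elements. $\|$
\end{definition}

The silent elements are defined by the module $A$ alone, and semilinear isomorphisms preserve them. So $\nu$ is an invariant of the isomorphism class of $u$. It measures how many of the generators can be chosen to be silent.

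\subsection{The examples}

Let $\Gamma$ have basis $t_1,\dots,t_{2m},t',t''$. Take the matrix $C$ of Lemma~\ref{L:suslin} with $k=m$, and substitute $z_i=t_i+t_i^{-1}-4$. Its entries are then fixed by the involution, so
\[
B=(t'+t'^{-1}-2)\Big((2t''-1)\,C+(2t''^{-1}-1)\,C^{\mathsf T}\Big)
\]
is Hermitian. It vanishes at the trivial character. It specializes to $C$ whenever
\begin{equation}\label{E:special}
t''=2\qquad\text{and}\qquad t'+t'^{-1}=7/3 .
\end{equation}

The equation $t+t^{-1}-4=z$ has a continuous solution $t(z)$ on the disc $|z|\leq1$. So there is a continuous family of characters $\chi_\zeta$, $\zeta\in\bD$, with
\[
\chi_\zeta(B)=C(\zeta,\bar\zeta).
\]

Put $\delta=\det B$, and define Hermitian matrices
\[
X=5BEB-B,\qquad Y=\adj B .
\]
The factor $5$ is only there to make the genus minimal. We have
\begin{equation}\label{E:PP}
\begin{aligned}
P&=I+XY=(1-\delta)I+5\delta\,BE,\\
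P'&=I+YX=(1-\delta)I+5\delta\,EB .
\end{aligned}
\end{equation}
At a complex character with $\delta\neq1$, each of these matrices has corank at most $1$. At a complex character with $\delta=1$, each has rank exactly $1$. The row space of $P$ is then the fixed line $\C\varepsilon$, while that of $P'$ is spanned by the first row of $B$.

Let $W_0$ be the connected sum of $2m+2$ copies of $S^1\times S^2$, with its minimal splitting and with the abelianization map to $\Gamma$. Then $P_0=P_0'=0$. Theorem~\ref{T:realize} gives $W$ and $\cH$. Since $P=I$ at the trivial character, $\phi$ identifies $H_1(W;\Z)$ with $\Gamma$.

\subsection{Proof of Theorem \ref{T:abelian}}

Let $r$ be $1$ or $2$. Consider a connected sum of $r$ splittings, each equal to $\cH$ or $\cH\rev$, stabilized $s$ times. The coefficient group is $\Gamma^r$, and the relation matrix is
\[
Q_1\oplus\dots\oplus Q_r\oplus I_s\oplus0 .
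\]
Here $Q_i$ is $P$ or $P'$, written in the $i$th set of variables. Let $\delta_i$ be the corresponding copy of $\delta$. Each $\det Q_i$ is nonzero, so the preimage of $T$ consists of the vectors
\[
a=(a_1,\dots,a_r,c,0),\qquad a_i\in R^m,\ c\in R^s .
\]

An irreducible hypersurface on which $\det Q_i$ vanishes is defined by an equation in the $i$th set of variables. The other block, if there is one, is generically invertible on it. Since $m-1\geq2$, it follows from (\ref{E:PP}) that the thick hypersurfaces are exactly the components of the sets $\{\delta_i=1\}$. On such a set the row space of $Q_i$ is a continuously varying line, so membership in it is a closed condition. We conclude that $u(a)$ is silent if and only if
\begin{equation}\label{E:silent}
\chi(a_i)\in\Row(\chi(Q_i))\quad\text{for all $i$ and all $\chi$ with }\chi(\delta_i)=1 .
\end{equation}

Suppose that every $Q_i$ is $P$. The first basis vector of each block satisfies (\ref{E:silent}), and so do the $s$ stabilizing basis vectors. Hence $\nu\geq r+s$.

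Now suppose that some $Q_i$ is $P'$ and that $r+s<m$. We claim that $\nu<r+s$. If not, take a basis of a summand of rank $r+s$ satisfying (\ref{E:silent}). It forms a matrix with a right inverse, so it gives an $(r+s)$-frame at every character.

Let the $i$th set of variables run through the characters $\chi_\zeta$, $\zeta\in\bD$. If $r=2$, fix the other set at a character where $\delta=1$. By (\ref{E:silent}), the component of our frame in that other block stays in a fixed line. We thus have a continuous family of $(j+1)$-frames in $\C^m\oplus\C^j$, where $j=r+s-1$. For $\zeta\in\bS$ we have $\chi_\zeta(\delta_i)=1$, so (\ref{E:silent}) places the frame in $\C v(\zeta)\oplus\C^j$. Since $j\leq m-2$, this contradicts Lemma~\ref{L:frame}.

The case $r=1$ gives (i), and the case $r=2$ gives (ii). The last sentence of the theorem follows from Lemma~\ref{L:invariance}.

It remains to check the genus. Over the algebraic closure of $\mathbb F_5$, choose a character satisfying (\ref{E:special}) and $\sum_i z_iz_{m+i}=1$. There $\delta=1$, so $P$ and $P'$ vanish by (\ref{E:PP}). Thus the Alexander module of the $r$-fold sum needs $r(3m+2)$ generators, and no splitting has smaller genus. \qed

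\section{Free coefficients. Solution to Problem 3}

In the previous section, two thirds of the genus went into supplying the parameters of the ball $\bD$. We now avoid this cost. A representation of dimension $d$ multiplies the size of our matrices by $d$, but the representations of a free group of rank two depend on about $d^2$ parameters. For large $d$, two handles can therefore carry all the parameters we need.

\subsection{Families of representations}

In the next two lemmas $m,d\geq2$, $k=md$ and $\cO=\Q[z_0,\dots,z_{2k}]$. A $d$-dimensional representation turns an $m\times m$ matrix into a $k\times k$ matrix.

\begin{lemma}\label{L:family}
Let $\rho:\Q\Gamma\to M_d(\cO)$ be a homomorphism. Let $\fa$ be a two-sided ideal with $\rho(\fa)=M_d(\cO)$ and $\rho(\bar\fa)=0$. Then there are admissible $m\times m$ matrices $X,Y$ with entries in $\fa+\bar\fa$, and a continuous family $\rho_\zeta$, $\zeta\in\bD$, of complex specializations of $\rho$, such that $P=I+XY$ and $P'=I+YX$ satisfy:
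\begin{enumerate}
\item[{\rm(a)}] the first row of $\rho_\zeta(P)$ is $\varepsilon$ for all $\zeta\in\bD$;
\item[{\rm(b)}] for $\zeta\in\bS$ we have $\rho_\zeta(P)=E$ and $\Row(\rho_\zeta(P'))=\C v(\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be as in Lemma~\ref{L:suslin}. Choose matrices $B_1,B_2$ over $\fa$ with
\[
\rho(B_1)=z_0(E-I)C,\qquad\rho(B_2)=z_0\adj C .
\]
Let $n$ be a common denominator for their coefficients, and put $X=n(B_1+B_1^*)$ and $Y=n(B_2+B_2^*)$. Define $\rho_\zeta$ by setting $z_0=1/n$ and $(z_1,\dots,z_{2k})=(\zeta,\bar\zeta)$. Since $\rho(B_i^*)=0$, we get
\[
\rho_\zeta(P)=I+(\det C)(E-I).
\]
This gives (a) and the first part of (b). On $\bS$ we also get $\rho_\zeta(P')=C^{-1}EC$, whose rows are multiples of the first row of $C$.
\end{proof}

\begin{lemma}\label{L:compare}
Let $P,P'$ satisfy {\rm(a)} and {\rm(b)}. Let $P_0,P_0'$ be square matrices of equal size over $R$, whose images under every $\rho_\zeta$ have the same rank $j_0$. If $sd+j_0\leq k-2$, then no invertible matrix $U$ over $R$ satisfies
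\[
\Row(P\oplus I_s\oplus P_0)\,U=\Row(P'\oplus I_s\oplus P_0').
\]
\end{lemma}

\begin{proof}
Such an equality of row spaces would persist after applying $\rho_\zeta$. The row spaces of $\rho_\zeta(P_0)$ and of $\rho_\zeta(P_0')$ form vector bundles of rank $j_0$ over $\bD$, and these bundles are trivial.

Put $j=sd+j_0$. By (a), the row space of $\rho_\zeta(P\oplus I_s\oplus P_0)$ contains a continuous family of $(j+1)$-frames. Multiply this family by $\rho_\zeta(U)$, and trivialize the bundle belonging to $P_0'$. The result is a family of $(j+1)$-frames in $\C^k\oplus\C^j$. By (b), it lies in $\C v\oplus\C^j$ over $\bS$. This contradicts Lemma~\ref{L:frame}.
\end{proof}

Now let $F$ be free on $x,y$. Let $\iota$ be the automorphism which inverts both generators.

\begin{lemma}\label{L:rho}
Let $d\geq4$, and let $\cO$ be a polynomial ring over $\Q$ in at most $(d-2)(d-3)/2$ variables. There are a surjection $\rho:\Q F\to M_d(\cO)$ and a two-sided ideal $\fa$ with the following properties.
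\begin{enumerate}
\item[{\rm(i)}] $\rho(x)=\operatorname{diag}(2,4,\dots,2^d)$ and $\det\rho(y)=\pm1$.
\item[{\rm(ii)}] $\rho(\fa)=M_d(\cO)$, while $\rho$ kills $\bar\fa$, $\iota\fa$ and $\iota\bar\fa$.
\item[{\rm(iii)}] The abelianization map $\Q F\to\Q[\Z^2]$ kills $\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\rho(x)$ as in (i). Let $\rho(y)$ have the entry $1$ in the positions $(i,i+1)$ and $(d,1)$. Put the variables in distinct positions $(i,j)$ with $2\leq j\leq i-2$, and put zeros elsewhere. Expansion along the first column shows that $\det\rho(y)=\pm1$.

Choose polynomials $e_i\in\Q[x]$ which take the value $1$ at $2^i$ and vanish at the other numbers $2^{\pm j}$, $1\leq j\leq d$. Then $\rho(e_i)=E_{ii}$. The images of the elements $e_iye_j$ include $E_{12},E_{23},\dots,E_{d1}$, which generate all the matrix units. They also include each variable times a matrix unit. So $\rho$ is onto.

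Let $\fa$ be generated by
\[
c=(e_1y-ye_1)\,e_2\,y\,e_3\,y\cdots e_d\,y\,e_1 .
\]
Its first factor dies in the abelianization, which gives (iii). We have $\rho(c)=E_{11}$, so $\rho(\fa)=M_d(\cO)$. The elements $\bar c$ and $\iota c$ contain the factor $e_2(x^{-1})$, which $\rho$ kills. Finally $\iota\bar c$ is $c$ read backwards. It begins with $e_1ye_d$, which $\rho$ kills because the $(1,d)$ entry of $\rho(y)$ is zero.
\end{proof}

\subsection{The stabilization index}

\begin{theorem}\label{T:free}
For each $g\geq4$ there are a 3-manifold $W$, a surjection $\phi:\pi_1(W)\to F$ with characteristic kernel, and a genus $g$ splitting $\cH$ of $W$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] The presentations of $\cH_s$ and $(\cH\rev)_s$ are isomorphic if and only if $s\geq g-2$. In particular these splittings are inequivalent for $s<g-2$.
\item[{\rm(ii)}] $\cH$ has minimal genus, and its Hempel distance is at most $2$.
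\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=g-2$. Choose $d$ so large that $2md+1\leq(d-2)(d-3)/2$. Lemmas~\ref{L:rho} and \ref{L:family} give admissible matrices, which we call $X_0,Y_0$. They are killed by $\rho\iota$ and by abelianization.

We add a term whose purpose is to restrict the automorphisms of $F$ which can occur in an isomorphism. Put
\[
\theta=(x-1)\prod_{j=1}^d(x-2^j),\qquad\kappa=\theta\bar\theta,\qquad
\omega=y\big((xy)^2+(xy)^{-2}\big),
\]
and define Hermitian matrices
\[
X=X_0+\kappa(\omega+\bar\omega)\kappa\,E,\qquad Y=Y_0+\kappa E .
\]
Both $\rho$ and $\rho\iota$ kill $\kappa$. So $P=I+XY$ and $P'=I+YX$ still satisfy (a) and (b) of Lemma~\ref{L:family}, and $\rho\iota(P)=I$.

Apply Theorem~\ref{T:realize} to the genus $2$ splitting of the connected sum of two copies of $S^1\times S^2$, for which $P_0=P_0'=0$. This gives $W$, $\phi$ and $\cH$. The augmentation of $P$ is $I$, so $\phi$ is an isomorphism on $H_1$. Since $H_2(F)=0$, Stallings' theorem \cite{St} shows that $\phi$ is an isomorphism on all lower central quotients. As $F$ is residually nilpotent, $\ker\phi$ is the intersection of the lower central series of $\pi_1(W)$. It is therefore characteristic.

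\medskip
\noindent\underline{Proof of (i).} Row and column operations convert $\left(\begin{smallmatrix}I&-X\\Y&I\end{smallmatrix}\right)$ into $P\oplus I_m$, and also into $I_m\oplus P'$. So the presentations are isomorphic for $s\geq m$.

Suppose that they are isomorphic for some $s<m$, by an $\alpha$-semilinear map. After abelianizing $F$, the torsion submodules of both Alexander modules have order
\[
\Delta=\det P=\det P'=1+\kappa^3(y+y^{-1})\big((xy)^2+(xy)^{-2}\big).
\]
Hence $\alpha$ preserves $\Delta$ up to a unit. The Newton polygon of $\Delta$ is a hexagon with sides in the directions $(1,0)$, $(0,1)$ and $(1,1)$. Their lattice lengths are $6(d+1)$, $2$ and $4$, which are distinct. So $\alpha$ preserves each of the three directions, and acts on $\Z^2$ as $\pm1$.

By Nielsen's theorem that $\operatorname{Out}(F)\cong\GL_2(\Z)$, the automorphism $\alpha$ is the identity or $\iota$, up to an inner automorphism. Absorbing the inner automorphism, we obtain an invertible matrix $U$ with
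\[
\Row(Q\oplus I_s\oplus0)\,U=\Row(P'\oplus I_s\oplus0),\qquad Q=P\ \text{ or }\ Q=\iota P .
\]
If $Q=\iota P$, apply $\rho_\zeta$ with $\zeta\in\bS$. The two sides then have dimensions $k+sd$ and $1+sd$, which is impossible. If $Q=P$, we contradict Lemma~\ref{L:compare}, because $sd\leq k-d\leq k-2$.

\medskip
\noindent\underline{Proof of (ii).} For $\zeta\in\bS$, the matrix $\rho_\zeta(P\oplus0)$ has size $gd$ and rank $1$. So the $R$-homomorphisms from $A$ to this $d$-dimensional representation form a space of dimension $gd-1$. Since $gd-1>(g-1)d$, the module $A$ needs $g$ generators. Thus the genus is minimal.

In the proof of Theorem~\ref{T:realize} it is enough to drag handles along two standard longitudes of $S_0$, which represent $x$ and $y$. The map $f$ is then supported in a regular neighborhood of the union of $S'$ and these loops. That subsurface contains the meridians $a_1$ and $f(b_1)$ of the two handlebodies, and it has a non-separating boundary component. So the distance is at most $2$.
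\end{proof}

\section{Homology spheres. Solution to Problem 4}

Here we use a perfect coefficient group. We do not know that $\ker\phi$ is characteristic in this case, so the conclusion concerns isotopy.

\begin{theorem}\label{T:spheres}
For each $g\geq7$ there are an integral homology sphere $W$, a surjection $\phi$ from $\pi_1(W)$ onto a virtually free group, and a genus $g$ splitting $\cH$ of $W$, with the following property. For $s\leq g-7$, the presentations of $\cH_s$ and $(\cH\rev)_s$ are not isomorphic by any $R$-linear map. In particular these splittings are not isotopic.
\end{theorem}

\begin{proof}
Let $W_0$ be the connected sum of two Poincar\'e spheres, with a splitting of genus $4$. Its fundamental group is $\Gamma=G*G$, where $G$ has order $120$. The kernel $\Gamma_0$ of $\Gamma\to G\times G$ is free of finite rank. We have $H_1(\Gamma_0;\Q)\cong J\otimes J$, where $J$ is the augmentation ideal of $\Q G$. A nontrivial element of $G\times G$ has trace $1$ or $-119$ on this space, so it does not act as $\pm1$.

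Put $m=g-4$ and $d'=120^2d$. Choose $d$ so large that Lemma~\ref{L:rho} applies with $2md'+1$ variables. Compose its representation $\rho$ with the map $\Gamma_0\to F$ which kills all but two free generators. Then multiply by a character which sends the free generators of $\Gamma_0$ to distinct odd primes. This gives a surjection
\[
\sigma:\Q\Gamma_0\to M_d(\cO).
\]
The determinant of $\sigma$ is a homomorphism $\Gamma_0\to\Q^*$, and it is injective on $H_1(\Gamma_0;\Z)$. Hence the $120^2$ conjugates of $\sigma$ under $\Gamma$, together with their duals, have pairwise distinct determinants.

The kernels of these representations in $\Q\Gamma_0$ are pairwise comaximal. Otherwise two of them would have a common simple quotient, which is a $d\times d$ matrix algebra over a field. Computing the determinants of group elements in that quotient would show that the two representations have the same determinant. Each kernel is also comaximal with the augmentation ideal, since $d>1$.

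By the Chinese remainder theorem there is $c\in\Q\Gamma_0$ with $\sigma(c)=I$ which is killed by the other conjugates, by all the duals, and by the augmentation. Let $\hat\rho:\Q\Gamma\to M_{d'}(\cO)$ be induced from $\sigma$, and let $\fa$ be the ideal of $\Q\Gamma$ generated by $c$. Then $\hat\rho(c)$ is the projection onto one block of the induced representation, and $\hat\rho(\bar c)=0$. Since $\Gamma$ permutes the blocks transitively,
\[
\hat\rho(\fa)=M_{d'}(\cO)\qquad\text{and}\qquad\hat\rho(\bar\fa)=0 .
\]
Lemma~\ref{L:family}, with $d'$ in place of $d$, now provides $X$ and $Y$. Theorem~\ref{T:realize} provides $W$ and $\cH$. The entries of $X$ and $Y$ have augmentation zero, so $H_1(W;\Z)=H_1(W_0;\Z)=0$.

The null spaces of $\hat\rho_\zeta(P_0)$ and $\hat\rho_\zeta(P_0')$ are both isomorphic to the space of 1-cocycles of $G*G$ with values in $\hat\rho_\zeta$. The restriction of $\hat\rho_\zeta$ to each factor $G$ is a sum of regular representations. So this space has dimension $2\cdot\frac{119}{120}d'$, and both matrices have the constant rank
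\[
j_0=4d'-\tfrac{119}{60}d'=\tfrac{121}{60}d' .
\]
For $s\leq g-7=m-3$ we have $sd'+j_0\leq md'-2$. Lemmas~\ref{L:compare} and \ref{L:invariance}(ii) complete the proof.
\end{proof}

\section{Postscript: remarks on upper bounds}

Warfield \cite{W} showed that, over a ring of finite stable rank, two presentations of a module become equivalent after a number of stabilizations bounded in terms of that rank. This explains why the choice of coefficients matters. The ring $\Z$, the group ring of a finite group, and a matrix ring over a field all have stable rank at most $2$. No single finite cover or finite-dimensional representation could have been used in place of our families. The obstruction lies in how the relations vary as the representation moves.

We have not settled whether two splittings of genera $p$ and $q$ of an arbitrary closed orientable 3-manifold have a common stabilization of genus $p+q$. Johnson \cite{J3} gives the bound $\frac32p+2q-1$. Proposition~\ref{P:upper} and Theorem~\ref{T:free} show that $p+q$ is the correct bound for Alexander presentations, with an error of at most $2$ when $p=q$. An algebraic counterexample to the topological statement would therefore have to use more than the presentation of one handlebody at a time.

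\end{document}
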